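\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ID}{{\rm I\Delta_0}}
\newcommand{\HC}{{\rm HCon}}
\newcommand{\Sk}{{\rm Sk}}
\newcommand{\Log}{{\rm Log}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\w}{{\sf w}}

\title{Herbrand Consistency of Bounded Arithmetics:\\ A Short Proof of Unprovability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

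\begin{abstract}
S.~Salehi [Herbrand consistency of some arithmetical theories, \textit{Journal of Symbolic Logic} 77 (2012) 807--827] proved the Herbrand version of G\"odel's second incompleteness theorem for $\ID+\Omega_1$ and for $\ID$. He showed that Herbrand consistency allows the witnesses of bounded formulas to be shrunk logarithmically, and then applied a theorem of Z.~Adamowicz by which such shrinking is sometimes impossible.

We give a short proof of these results. One construction of a Herbrand model yields both shrinking theorems. With one diagonalization it also yields the incompleteness theorem, without Adamowicz's theorem, for every consistent recursively enumerable theory whose axioms include those of $\ID$. The main observation is that the Skolemized induction axioms turn every $\Sigma_1$ formula into an equation.
\end{abstract}

\section{Introduction}

G\"odel's second incompleteness theorem separates strong theories by $\Pi_1$ sentences: the stronger theory proves the consistency of the weaker one, which the weaker one cannot do. This fails among weak arithmetics, where even $\ID+{\rm Exp}$ does not prove ${\rm Con}(\ID)$. Paris and Wilkie \cite{PW81} therefore turned to cut-free consistency, and Pudl\'ak \cite{Pud85} asked whether theories below $\ID+{\rm Exp}$ can prove their own Herbrand consistency, $\HC$. The following results are the closest to our subject.

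\smallskip
\noindent$\bullet$ Z.~Adamowicz and P.~Zbierski \cite{AZb01} proved that $\ID+\Omega_2\nvdash\HC(\ID+\Omega_2)$. Adamowicz \cite{Ada02} then treated all $\ID+\Omega_m$ with $m\geqslant2$ by a model-theoretic argument in two parts. The \emph{shrinking theorem} says that Herbrand consistency lets one move a witness of any bounded formula into the next logarithmic cut. The \emph{non-shrinking theorem} says that for some bounded formula this cannot be done.

\noindent$\bullet$ D.~E.~Willard \cite{Wil02,Wil07} proved the second incompleteness theorem for the tableau consistency of $\ID$. In \cite{Wil09} he showed that the Herbrand version is sensitive to the choice of axioms.

\noindent$\bullet$ S.~Salehi \cite{Sal12}, continuing his thesis \cite{Sal02}, proved shrinking theorems for $\ID+\Omega_1$ and $\ID$. Using the non-shrinking theorem, he concluded that
\[
\ID+\Omega_1\nvdash\HC(\ID+\Omega_1)\qquad\text{and}\qquad\ID\nvdash\HC^*(\ID),
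\]
where $\HC^*$ is a weakening of $\HC$ suited to $\ID$. He extended the method in \cite{Sal10,Sal11}.

\noindent$\bullet$ L.~A.~Ko{\l}odziejczyk \cite{Kol06} obtained unprovability results for finitely axiomatized fragments of bounded arithmetic. Adamowicz and K.~Zdanowski \cite{AZd11} gave bounds on the depth of terms for which Herbrand consistency is provable.

\smallskip
We reprove the two shrinking theorems of \cite{Sal12} and the two displayed statements, with the definitions of that paper. From the literature we take only textbook material: Herbrand's theorem, saturated models, $\Sigma_1$-completeness, and the basic properties of $\ID$ and of its coding of syntax.

The idea is as follows. In the Skolem language of a theory $T$ with bounded induction, every $\Sigma_1$ sentence is equivalent to a closed equation. So there is an equation $A$ which says ``$A$ has a very small Herbrand refutation''. If this is so in a model of $\HC^*(T)$, the model contains an evaluation that describes a second model, in which the same refutation is again very small. That evaluation satisfies $A$, although $A$ has been refuted.

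Several ingredients are borrowed. Evaluations, and Herbrand models that share an initial segment with a given model, come from \cite{AZb01,Ada02}. Diagonal arguments in which short terms name large numbers were used in \cite{AZb01,Wil02,Sal02}. Evaluations that decide bounded formulas are studied in \cite{AK04}. Lemma~\ref{least} generalizes Salehi's device \cite{Sal12} of extracting a squaring symbol from an induction axiom (cf.\ also \cite{Wil07}), and its symbols behave like Hilbert's $\varepsilon$-terms. The comparison of initial segments in Lemma~\ref{model} is Dedekind's categoricity argument, as used for cuts in \cite{Pud85}. Our contribution is a way of combining these ideas that needs neither the non-shrinking theorem nor a formalized $\Sigma_1$-completeness theorem for Herbrand proofs.

Section~2 gives the definitions and the Skolem functions we need. Section~3 constructs the Herbrand model and derives the shrinking theorems. Section~4 proves the incompleteness theorem, and Section~5 compares the proof with the earlier ones.

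\section{Basic Definitions and Coding}

The language of arithmetic is $\langle0,\s,+,\cdot,\leqslant\rangle$. As in \cite{HP98}, the axioms of $\ID$ are those of Robinson's ${\rm Q}$ and the universal closures of
\[
\varphi(0,\bar v)\wedge\forall y\big(\varphi(y,\bar v)\to\varphi(\s y,\bar v)\big)\to\forall y\,\varphi(y,\bar v)
\]
for bounded $\varphi$. We write $\exp(x)=2^x$, and $\log x$ for the least $y$ with $x\leqslant2^y$. The cut $\Log^n$ consists of the $x$ for which the iterate $\exp^n(x)$ exists, and $\Log=\Log^1$. The axiom $\Omega_m$ says that $\omega_m$ is total, where $\omega_0(x)=x^2$ and $\omega_{m+1}(x)=\exp(\omega_m(\log x))$. All these functions have bounded graphs.

\begin{convention}\label{conv}
Throughout, $T$ is a recursively enumerable set of arithmetical sentences, given by a fixed $\Sigma_1$ definition, which includes the above axioms of $\ID$.
\end{convention}

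\subsection{Herbrand Consistency}

We Skolemize as in \cite{Sal12}, without prenexing. Push the negations down to the atoms and make the bound variables distinct. For each subformula $\exists y\,\psi$, with free variables $\bar v$, delete the quantifier and replace $y$ by ${\mathfrak f}_{\exists y\psi}(\bar v)$, where ${\mathfrak f}_{\exists y\psi}$ is a new function symbol. This turns a formula $\varphi$ into a formula $\varphi^{\sf S}$, and by induction on $\varphi$,
\begin{equation}\label{imp}
\varphi^{\sf S}\to\varphi\quad\text{is logically valid.}
\end{equation}
Deleting the universal quantifiers of $\varphi^{\sf S}$ gives an open formula $\varphi^\Sk$. A \emph{Skolem instance} of $\varphi$ results from substituting closed terms for the variables of $\varphi^\Sk$. Let $T^\Sk$ consist of the universal closures of the $\varphi^\Sk$ for $\varphi\in T$. It is equivalent to $\{\varphi^{\sf S}\mid\varphi\in T\}$, so it proves $T$. A \emph{set of terms} always means a finite set of closed terms of the language with the Skolem symbols.

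\begin{definition}
An \emph{evaluation} on a set of terms $\Lambda$ is a map $p$ from the formulas $t=t'$ and $t\leqslant t'$, for $t,t'\in\Lambda$, to $\{0,1\}$, such that
\begin{itemize}
\item[(i)] $p[t=t]=1$;
\item[(ii)] if $p[t=t']=1$ and $\varphi(x)$ is atomic, then $p[\varphi(t)]=p[\varphi(t')]$ whenever both are defined.
\end{itemize}
The relation $p\models\varphi$ for open $\varphi$ is given by the truth tables. A Skolem instance is \emph{available} in $\Lambda$ if its terms lie in $\Lambda$. A \emph{$T$-evaluation} on $\Lambda$ is one that satisfies all available Skolem instances of the axioms of $T$.
\end{definition}

We use Herbrand's theorem in the following form (see \cite{Buss95}): if $A$ is a closed equation and $T^\Sk+A$ is inconsistent, then there is a set of terms, containing both sides of $A$, on which no $T$-evaluation satisfies $A$.

\begin{definition}[\cite{Sal12}]
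$\HC(T)$ says that every set of terms $\Lambda$ carries a $T$-evaluation. $\HC^*(T)$ says this only of those $\Lambda$ for which $\omega_1(\ulcorner\Lambda\urcorner)$ exists.
\end{definition}

Thus $\HC(T)$ implies $\HC^*(T)$, and it suffices to work with the latter.

\subsection{Arithmetization}

Like \cite{Sal12}, we use the efficient coding of \cite[Chapter~V]{HP98}, and from now on we identify objects with their codes. Expressions are strings, and finite sets and functions are lists. An object written with $n$ bits has a code of size $2^{O(n)}$. In a model of $\ID$, a list defined by a bounded formula exists as soon as this bound on its code does. The usual syntactic relations (membership, substitution, being a numeral, being an evaluation, $p\models\varphi$) are expressed by bounded formulas, and $\ID$ proves their elementary properties.

``$\varphi$ is a Skolem instance of an axiom of $T$'' has the form $\exists u\,{\rm Inst}(\varphi,u)$ with ${\rm Inst}$ bounded. Call an evaluation a \emph{$T_x$-evaluation} if it satisfies every available $\varphi\leqslant x$ such that $\exists u\leqslant x\,{\rm Inst}(\varphi,u)$. This is a bounded condition, and every $T$-evaluation meets it.

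\begin{remark}\label{restrict}
Provably in $\ID$, the restriction of a $T$-evaluation on $\Lambda$ to a nonempty $\Gamma\subseteq\Lambda$ is a $T$-evaluation on $\Gamma$. It is a table with $O((\log\Gamma)^2)$ entries of $O(\log\Gamma)$ bits each. So, crudely, its code is at most $2^{c\Gamma}$, for a standard constant $c\geqslant1$ that we now fix.
\end{remark}

\subsection{Skolem Functions of the Induction Axioms}

\begin{lemma}\label{least}
For every bounded formula $\delta(y,\bar v)$ there is a Skolem symbol $\fm_\delta$ such that $T^\Sk$ proves: if $\exists y\,\delta(y,\bar v)$, then $\fm_\delta(\bar v)$ is the least such $y$.
\end{lemma}

\begin{proof}
Let $\varphi(y)$ be the bounded formula $\forall u<y\,\neg\delta(u,\bar v)$. With its outer negations pushed in, the induction axiom for $\varphi$ reads
\[
\forall\bar v\,\big[\neg\varphi(0)\ \vee\ \exists y\big(\varphi(y)\wedge\neg\varphi(\s y)\big)\ \vee\ \forall y\,\varphi(y)\big].
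\]
Let $\fm_\delta$ be the Skolem symbol of the middle disjunct. By \eqref{imp}, applied to the subformulas, $T^\Sk$ proves
\[
\neg\varphi(0)\ \vee\ \big(\varphi(\fm_\delta(\bar v))\wedge\neg\varphi(\s\,\fm_\delta(\bar v))\big)\ \vee\ \forall y\,\varphi(y).
\]
The first disjunct is false, and so is the third if $\delta$ has a witness. The second says that $\fm_\delta(\bar v)$ is the least witness.
\end{proof}

\begin{corollary}\label{equation}
For every $\Sigma_1$ formula $\sigma(v)$ there is a term $\tau(v)$ such that $T^\Sk$ proves $\sigma(v)\leftrightarrow\tau(v)=0$.
\end{corollary}

\begin{proof}
Write $\sigma(v)$ as $\exists y\,\delta(y,v)$ with $\delta$ bounded. Lemma~\ref{least} gives a symbol $\chi(y,v)$ for the least $u$ such that $\delta(y,v)\vee u=1$. Then $\chi(y,v)=0$ is equivalent to $\delta(y,v)$. Take $\tau(v)=\chi(\fm_\delta(v),v)$.
\end{proof}

The functions
\[
\fq(v)=\max(v,2)^2\qquad\text{and}\qquad\fl(v)=\max\{x\mid\exp^2(x)\leqslant\max(v,2)\}
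\]
are total in $\ID$ and have bounded graphs. Applying Lemma~\ref{least} to the graphs, we get Skolem symbols for them, also written $\fq$ and $\fl$. Since $\exp^2(x+1)=(\exp^2(x))^2$, the theory $T^\Sk$ proves
\begin{equation}\label{ql}
\fl(0)=0,\qquad\fl(\fq(v))=\fl(v)+1,\qquad\fl(v)\in\Log^2.
\end{equation}
So the terms $\fl(\fq(\cdots\fq(0)\cdots))$ can serve as numerals, and their values automatically lie in $\Log^2$.

\section{Herbrand Models}

\subsection{A Herbrand Model with a Given Initial Segment}

Recall that every structure has an $\omega$-saturated elementary extension. Recall also that bounded formulas are absolute between a model of $\ID$ and any initial segment closed under $\s$, $+$ and $\cdot$, and that such a segment is again a model of $\ID$.

\begin{lemma}\label{model}
Let $\M$ be an $\omega$-saturated model of $\ID+\HC^*(T)$, let $a\geqslant2$ in $\M$, and suppose that
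\[
K=\{i\in\M\mid i\leqslant a^k\text{ for some }k\in\mathbb N\}
\]
is contained in $\Log(\M)$. Let $\Gamma\in K$ be a set of terms, possibly empty. Then there are a $T$-evaluation $p\in\M$ on a superset of $\Gamma$, a model $\N\models T^\Sk$, and a map $e:K\to\Log^2(\N)$ such that
\begin{itemize}
\item[\rm(a)] $p$ and $\N$ satisfy the same standard closed equations;
\item[\rm(b)] $e$ is an isomorphism of $K$ onto an initial segment of $\N$.
\end{itemize}
In particular, $\M\models\varphi(i)$ if and only if $\N\models\varphi(e(i))$, for bounded arithmetical $\varphi$ and $i\in K$.
\end{lemma}

\begin{proof}
\emph{The evaluation.} Put $\w_0=0$ and $\w_{i+1}=\fq(\w_i)$. The term $\w_i$ has length $O(i+1)$, so it exists in $\M$ for all $i\in K$. Consider the following conditions on a pair $(\Lambda,p)$:
\begin{itemize}
\item $\Lambda\supseteq\Gamma$ is a set of terms and $p$ is a $T$-evaluation on it;
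\item $\tau(\w_{i_1},\dots,\w_{i_r})\in\Lambda$ for all $i_1,\dots,i_r\leqslant a^k$ (one condition for each $k\in\mathbb N$ and each standard term $\tau(v_1,\dots,v_r)$ of the Skolem language, $r\geqslant0$).
\end{itemize}
Finitely many of these conditions ask $\Lambda$ to contain polynomially many terms of polynomial length, the polynomials being standard ones in $a$. These terms form a set $\Lambda\leqslant2^{a^m}$ for some $m\in\mathbb N$. As $K\subseteq\Log(\M)$, both this set and $\omega_1(\Lambda)\leqslant2^{a^{2m}}$ exist, and $\HC^*(T)$ supplies $p$. By saturation, one pair $(\Lambda,p)$ in $\M$ meets all the conditions.

\smallskip
\emph{The model.} Let $H\subseteq\Lambda$ be the external set of all $\tau(\w_{i_1},\dots,\w_{i_r})$ with $\tau$ standard and $i_1,\dots,i_r\in K$. It is closed under subterms and under all standard function symbols. By (i) and (ii), the relation $p[t=t']=1$ is a congruence on $H$, also with respect to the relation $p[t\leqslant t']=1$. Let $\N$ be the quotient structure, and write $t/p$ for the class of $t$. For standard open $\varphi$ and $\bar t\in H$ we then have
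\begin{equation}\label{truth}
\N\models\varphi(\bar t/p)\iff p\models\varphi(\bar t).
\end{equation}
This gives (a). Every instance of an axiom of $T^\Sk$ by terms from $H$ is available in $\Lambda$, so it also gives $\N\models T^\Sk$.

\smallskip
\emph{The initial segment.} Put $e(i)=\fl(\w_i)/p$ for $i\in K$. By \eqref{ql},
\[
e(0)=0,\qquad e(i+1)=e(i)+1,\qquad e(i)\in\Log^2(\N).
\]
By \eqref{truth}, an atomic statement about values of $e$ and a fixed element $t/p$ can be read off from $p$. For indices below a fixed element of $K$, it is therefore a bounded condition in $\M$, with $p$, $\Lambda$ and $t$ as parameters. So we may apply induction and the least number principle of $\M$ to it.

Induction on $j$ gives first $e(i+j)=e(i)+e(j)$ and then $e(ij)=e(i)e(j)$. The induction steps are
\begin{align*}
e(i+j+1)&=e(i+j)+1=e(i)+e(j)+1=e(i)+e(j+1),\\
e(i(j+1))&=e(ij)+e(i)=e(i)e(j)+e(i)=e(i)e(j+1).
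\end{align*}
If $i<j$, then $e(j)=e(i)+e(j-i-1)+1>e(i)$. So $e$ is an embedding.

Finally, let $t/p\leqslant e(n)$ with $n\in K$, and take the least $i\leqslant n$ with $t/p\leqslant e(i)$. Either $i=0$, or $e(i-1)<t/p\leqslant e(i-1)+1$. In both cases $t/p=e(i)$. This proves (b), and the last assertion follows by absoluteness.
\end{proof}

\subsection{The Shrinking Theorems for $\ID+\Omega_1$ and $\ID$}

The two parts of the next theorem are Theorems~23 and~38 of \cite{Sal12}. As there, let
\[
{\mathcal I}=\{x\mid4(\log x)^4\in\Log^2\}\qquad\text{and}\qquad{\mathcal J}=\{x\mid4x^4\in\Log^2\}.
\]

\begin{theorem}\label{shrink}
Let $\eta(x)$ be a bounded formula.
\begin{itemize}
\item[\rm(1)] If $(\ID+\Omega_1)+\exists x\in\Log^2\,\eta(x)+\HC(\ID+\Omega_1)$ is consistent, then so is $(\ID+\Omega_1)+\exists x\in\Log^3\,\eta(x)$.
\item[\rm(2)] If $\ID+\exists x\in{\mathcal I}\,\eta(x)+\HC^*(\ID)$ is consistent, then so is $\ID+\exists x\in{\mathcal J}\,\eta(x)$.
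\end{itemize}
\end{theorem}

\begin{proof}
In each case take an $\omega$-saturated model $\M$ of the first theory, and a witness $\alpha$ of $\eta$ in the given cut.

(1) Let $a=\max(2,2^\alpha)$, so that $a\in\Log(\M)$. As $\omega_1(2^y)=2^{y^2}$, the cut $\Log(\M)$ is closed under squaring, and so it contains $K$. Lemma~\ref{model} gives $\N\models\ID+\Omega_1$ in which $\eta(e(\alpha))$ holds and $2^{e(\alpha)}=e(2^\alpha)\in\Log^2$. That is, $e(\alpha)\in\Log^3(\N)$.

(2) Let $a=\max(2,\alpha)$. If $a$ is standard, then $K=\mathbb N$. Otherwise $a^k\leqslant\exp(4(\log\alpha)^4)\in\Log(\M)$ for all $k\in\mathbb N$. Either way $K\subseteq\Log(\M)$. Lemma~\ref{model} gives $\N\models\ID$ in which $\eta(e(\alpha))$ holds and $4e(\alpha)^4=e(4\alpha^4)\in\Log^2$. That is, $e(\alpha)\in{\mathcal J}(\N)$.
\end{proof}

\section{Herbrand Consistency of the Extensions of $\ID$}

\subsection{The Diagonal Equation}

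If $z$ is the code of a term $\tau(v)$, let $A_z$ be the closed equation $\tau(\underline z)=0$, where $\underline z$ is the usual numeral. Let $\rho(x,z)$ be the bounded formula which says:
\begin{quote}
$z$ codes a term $\tau(v)$, and there is a set of terms $\Gamma$ with $2^{c\Gamma}\leqslant x$, containing both sides of $A_z$, such that no $T_x$-evaluation $p\leqslant x$ on $\Gamma$ satisfies $A_z$.
\end{quote}
Apply Corollary~\ref{equation} to the $\Sigma_1$ formula $\exists x\in\Log^2\rho(x,v)$, and let $g\in\mathbb N$ be the code of the resulting term. Write $A$ for $A_g$ and $\theta(x)$ for $\rho(x,\underline g)$. Then
\begin{equation}\label{diag}
T^\Sk\vdash\ A\leftrightarrow\exists x\in\Log^2\,\theta(x).
\end{equation}

\begin{lemma}\label{consistent}
If $T$ is consistent, then so is $T+\exists x\in\Log^2\,\theta(x)$.
\end{lemma}

\begin{proof}
Suppose that $T$ refutes $\exists x\in\Log^2\,\theta(x)$. By \eqref{diag}, $T^\Sk+A$ is inconsistent. Herbrand's theorem gives a set of terms $\Gamma$, containing both sides of $A$, on which no $T$-evaluation satisfies $A$. There are only finitely many evaluations on $\Gamma$. So for all large $n\in\mathbb N$, every $T_n$-evaluation on $\Gamma$ is a $T$-evaluation, and $\theta(n)$ is true. Hence $\exists x\in\Log^2\,\theta(x)$ is a true $\Sigma_1$ sentence, and $T$ proves it. Thus $T$ is inconsistent.
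\end{proof}

\begin{lemma}\label{refute}
If $\M\models\ID+\theta(a)$ and $a^k\in\Log(\M)$ for all $k\in\mathbb N$, then $\M\models\neg\HC^*(T)$.
\end{lemma}

\begin{proof}
Suppose that $\M\models\HC^*(T)$. Passing to an elementary extension, we may assume that $\M$ is $\omega$-saturated. Let $\Gamma$ be the set given by $\theta(a)$. Since $2^{c\Gamma}\leqslant a$, we have $a\geqslant2$ and $\Gamma\leqslant a$. Take $p$, $\N$ and $e$ from Lemma~\ref{model}.

In $\N$ the element $e(a)$ satisfies $\theta$ and lies in $\Log^2$. So $\N\models A$ by \eqref{diag}, and $p\models A$ by Lemma~\ref{model}(a). By Remark~\ref{restrict}, the restriction of $p$ to $\Gamma$ is a $T_a$-evaluation with code at most $a$. It satisfies $A$, contrary to the choice of $\Gamma$.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{main}
If $T$ is as in Convention~\ref{conv} and is consistent, then $T\nvdash\HC^*(T)$, and hence $T\nvdash\HC(T)$. In particular,
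\[
\ID+\Omega_1\nvdash\HC(\ID+\Omega_1)\qquad\text{and}\qquad\ID\nvdash\HC^*(\ID).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{consistent} there is $\M\models T+\theta(a)$ with $a\in\Log^2(\M)$. For $k\in\mathbb N$, the number $a^k$ is either standard or below $2^a$, so it lies in $\Log(\M)$. By Lemma~\ref{refute}, $\HC^*(T)$ fails in $\M$.
\end{proof}

The same two lemmas give Conjecture~39 of \cite{Sal12}, which Salehi settled in \cite{Sal10} by the shrinking method.

\begin{corollary}
$\bigcup_m(\ID+\Omega_m)\nvdash\HC^*(\ID)$.
\end{corollary}

\begin{proof}
Take $T=\ID$, with $\M$ and $a$ as in the last proof. Since $\HC^*(\ID)$ is true, Lemma~\ref{refute} shows that $\theta$ has no witness in $\mathbb N$. So $a$ is nonstandard. For nonstandard $x\in\Log(\M)$, induction on $m\in\mathbb N$ gives the familiar inequalities
\[
\omega_m(x)\leqslant2^{x-1}\qquad\text{and}\qquad\omega_m(\omega_m(x))\leqslant\omega_{m+1}(x).
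\]
Apply them to $x=2^a$. They show that all the $\omega_m(2^a)$ exist, and that the initial segment $C$ in which they are cofinal is closed under every $\omega_m$. So $C$ is a model of $\bigcup_m(\ID+\Omega_m)+\theta(a)$ that contains $2^a$. By $\Omega_1$, every $a^k$ lies in $\Log(C)$. Now apply Lemma~\ref{refute} to $C$.
\end{proof}

\section{Conclusions}

The proof of Theorem~\ref{main} differs from the earlier ones in four ways.

\smallskip
\noindent(1) It does not use the non-shrinking theorem. That is a substantial result in its own right, and the arguments of \cite{Ada02,Sal12,Sal10,Sal11} all rest on it.

\noindent(2) The diagonal sentence is a closed equation in the Skolem language of $T$ itself. An evaluation therefore decides it, and the contradiction comes from restricting that evaluation to a subset. No Herbrand proof is constructed or transformed inside the weak theory.

\noindent(3) Saturation replaces the Skolem hulls of nonstandard depth and the estimates of their codes. The model construction needs only that polynomially many terms of polynomial length have polynomial total length.

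\noindent(4) The terms $\fl(\w_i)$ do the work of both the numerals and the fast-growing sequences of \cite{Sal12}. This is why one lemma covers $\ID$ and all its extensions. Bounded formulas are transferred by an isomorphism of initial segments, with no analysis of individual terms or formulas.

\smallskip
Lemma~\ref{least} depends on the usual form of the induction axioms and on the Skolemization of \cite{Sal12}. By \cite{Wil09}, some dependence on the axiomatization is unavoidable. In particular, the proof says nothing about ${\rm Q}$.

\begin{question}
Is there an equally short argument for finitely axiomatized fragments, giving the results of \cite{Kol06} and \cite{Sal11}?
\end{question}

\end{document}
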